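# A short proof of the local limit theorem for the block 11, with optimal error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r(n)$ count the occurrences of $\mathtt{11}$ in the binary expansion of $n$. Sobolewski and Spiegelhofer proved that the distribution of $r(n+t)-r(n)$ is uniformly within $O((\log N)^2/N)$ of a Gaussian, where $N$ is the number of blocks of ones in $t$. We give a short, self-contained proof based on a maximum principle. It yields the error $O(1/N)$, which is best possible.

## 1. Introduction

Let $r(n)$ be the number of possibly overlapping occurrences of $\mathtt{11}$ in the binary expansion of $n\ge0$. For $t\ge 0$ put
$$d_t(n)=r(n+t)-r(n),\qquad c_t(k)=\operatorname{dens}\{n\ge 0: d_t(n)=k\}.$$
Let $N=N(t)$ be the number of maximal blocks of ones in the binary expansion of $t$. Write $\varepsilon(n)\in\{0,1\}$ for the parity of $n$, and define
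$$v_0=0,\quad v_1=\tfrac32,\quad v_{2t}=v_t+\varepsilon(t),\quad v_{2t+1}=\tfrac12(v_t+v_{t+1})+\tfrac34. \tag{1}$$
This is the sequence $v_t$ of [5].

**Theorem.** *There is an effective absolute constant $C$ such that, for all $t\ge1$ and $k\in\mathbb Z$,*
$$\left|c_t(k)-\frac1{\sqrt{2\pi v_t}}\exp\Bigl(-\frac{k^2}{2v_t}\Bigr)\right|\le \frac{C}{N(t)}. \tag{2}$$

**Previous results.** Spiegelhofer and Wallner [6, Theorem 1.2] proved the analogue of (2) for the binary sum of digits, with error $O((\log N)^4/N)$. Sobolewski and Spiegelhofer [5, Theorem 2.1] proved (2) for large $N$ with error $O((\log N)^2/N)$. Sobolewski [4, Theorem 1.1] extended their result to every block of length at least two, with the same error and the same plan of proof. I know of no other proof and no better error term.

**What is new.** The proofs in [4, 5] establish two separate estimates for the characteristic function $\gamma_t$ of $c_t$:
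$$|\gamma_t(\theta)-e^{-v_t\theta^2/2}|\ll N|\theta|^3\qquad\text{and}\qquad |\gamma_t(\theta)|\ll e^{-cN\theta^2}.$$
In [5], the first needs recursions for vectors of moments and a summation of errors along each run of equal digits. The second comes from inspecting fourfold products of $6\times6$ matrices. The two are joined at a cutoff of order $\sqrt{(\log N)/N}$, which produces the logarithm.

We prove a single estimate, valid on all of $[-\pi,\pi]$:
$$|\gamma_t(\theta)-e^{-v_t\theta^2/2}|\ll|\theta|\,e^{-\lambda v_t\theta^2},\qquad\lambda=\tfrac1{960}. \tag{3}$$
The idea is to apply the contraction in the underlying recurrence to the *error*, rather than to $\gamma_t$. Gaussians satisfy the recurrence up to $O(|\theta|^3)$, and the recurrence contracts by a factor $1-c\theta^2$. So the error never exceeds $O(|\theta|^3/\theta^2)=O(|\theta|)$, and there is room to insert a Gaussian weight. No matrix products, moment recursions, sums along runs or cutoff are needed.

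The Theorem contains [5, Theorem 2.1] and removes its logarithmic factor. Section 2 is the complete proof and relies on no cited result. Section 3, which is independent of it, shows that the order $1/N$ is optimal.

**Credit.** Splitting by the parity of $n$, comparing with Gaussians one step at a time, and seeking cancellation within a few steps are ideas from [5], which builds on [6]. Lemma 1 is essentially the lower bound in [5, Proposition 3.11], and is reproved here. The principle that a Gaussian nearly satisfies a recurrence appears in Pittel [3]. The correction $\rho$ below is an instance of Gordin's martingale device [1].

## 2. Proof of the Theorem

All implied constants are absolute and effective. We call $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$ the *halves* of $t$. Let $H_j(t)$ be the set of numbers reached from $t$ by passing to a half $j$ times.

### 2.1. The sequence $v_t$

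**Lemma 1.** *If $u$ is a half of $t$, then $0\le v_t-v_u\le\frac32$. Moreover, $v_t\ge\frac34N(t)$.*

*Proof.* By (1),
$$v_{2u\pm1}-v_{2u}=\tfrac12(v_{u\pm1}-v_u)+\tfrac34-\varepsilon(u),$$
so $|v_{t+1}-v_t|\le\frac32$ by induction. The first claim now follows from (1).

In particular, appending a binary digit never decreases $v$. Appending $\mathtt{01}$ increases it by at least $\frac34$, because
$$v_{4s+1}=\tfrac12(v_{2s}+v_{2s+1})+\tfrac34\ge v_s+\tfrac34.$$
The expansion of $t$, written with a leading zero, contains $N(t)$ disjoint copies of $\mathtt{01}$. ∎

### 2.2. The recurrence

Write $\mathbb M_n f(n)=\lim_{x\to\infty}x^{-1}\sum_{0\le n<x}f(n)$.

If $(n\bmod 2^j)+t<2^j$, then $n$ and $n+t$ have the same digits in positions $\ge j$, so $d_t(n)$ is determined by $n\bmod 2^{j+1}$. The remaining $n$ have density at most $t/2^j$. Thus $d_t$ agrees with a periodic function outside a set of arbitrarily small density. It follows that $c_t(k)$ and all mean values below exist. By dominated convergence,
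$$c_t(k)=\frac1{2\pi}\int_{-\pi}^{\pi}\gamma_t(\theta)e^{-ik\theta}\,d\theta,\qquad\text{where }\gamma_t(\theta)=\mathbb M_n\,e^{i\theta d_t(n)}. \tag{4}$$

A small correction to $r$ makes the recurrence symmetric. Put
$$\rho(n)=r(n)-\tfrac12\varepsilon(n),\qquad D_t(n)=\rho(n+t)-\rho(n).$$
For $a\in\{0,1\}$ we have $r(2m+a)=r(m)+a\,\varepsilon(m)$, and hence
$$\rho(2m+a)=\rho(m)+\tfrac14-\tfrac14(2a+1)(-1)^m.$$
Given $(t,a)$, write $t+a=2u+b$ with $b\in\{0,1\}$. Thus $u=\lfloor t/2\rfloor$ for $a=0$, and $u=\lceil t/2\rceil$ for $a=1$. Since $2m+a+t=2(m+u)+b$, we get
$$D_t(2m+a)=D_u(m)+(-1)^mh,\qquad h=\frac{2a+1-(-1)^u(2b+1)}4. \tag{5}$$
In formulas involving a pair $(t,a)$, the letters $u$ and $h$ always have this meaning. The values of $h$ are:

| $(t,a)$ | $(2u,0)$ | $(2u,1)$ | $(2u+1,0)$ | $(2u-1,1)$ |
|---|---|---|---|---|
| $u$ even | $0$ | $0$ | $-1/2$ | $1/2$ |
| $u$ odd | $1/2$ | $3/2$ | $1$ | $1$ |

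Fix $\theta$ with $0<|\theta|\le\pi$. We work with sequences $X=(X_t)_{t\ge0}$ of vectors $X_t=(X_t(0),X_t(1))\in\mathbb C^2$, and $\|\cdot\|$ is the Euclidean norm on $\mathbb C^2$. Define a sequence $F$ and a linear operator $T$ by
$$F_t(a)=\mathbb M_m\,e^{i\theta D_t(2m+a)},\qquad (TX)_t(a)=\tfrac12\bigl(e^{ih\theta}X_u(0)+e^{-ih\theta}X_u(1)\bigr).$$
Separating even and odd $m$ in (5) gives
$$F=TF.$$
Also $F_{2t}(0)=\gamma_t(\theta)$, since $D_{2t}(2m)=d_t(m)$.

### 2.3. Gaussians almost satisfy the recurrence

Put
$$w_t=v_t-\tfrac14\varepsilon(t),\qquad V_t(a)=w_u+h^2,\qquad G_t(a)=e^{-V_t(a)\theta^2/2}.$$
The table gives
$$V_{2u}(0)=v_u,\quad V_{2u}(1)=v_u+2\varepsilon(u),\quad V_{2u+1}(0)=V_{2u-1}(1)=v_u+\tfrac14+\tfrac12\varepsilon(u). \tag{6}$$

**Lemma 2.** $\|(TG-G)_t\|\ll|\theta|^3e^{-v_t\theta^2/2}$ *for all $t\ge0$.*

*Proof.* By (6) and (1), $\frac12(V_s(0)+V_s(1))=w_s$ for every $s$. By Lemma 1, $V_s(0)=w_s+O(1)$. Given $(t,a)$, we may therefore write $V_u(0)=w_u+\delta$ and $V_u(1)=w_u-\delta$ with $\delta=O(1)$. Then
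$$(TG-G)_t(a)=e^{-w_u\theta^2/2}\Bigl(\cosh\bigl(ih\theta-\tfrac12\delta\theta^2\bigr)-e^{-h^2\theta^2/2}\Bigr).$$
Since $h$, $\delta$ and $\theta$ are bounded, both terms in the bracket are $1-\frac12h^2\theta^2+O(|\theta|^3)$. Finally, $w_u=v_t+O(1)$ by Lemma 1. ∎

### 2.4. The recurrence contracts

**Lemma 3.** *For every sequence $X$,*
$$\|(TX)_t\|\le\max_{s\in H_1(t)}\|X_s\|\qquad\text{for all }t, \tag{7}$$
$$\|(T^4X)_t\|\le e^{-\theta^2/80}\max_{s\in H_4(t)}\|X_s\|\qquad\text{if }8\nmid t. \tag{8}$$

*Proof.* We have
$$|(TX)_t(a)|^2=\tfrac14\|X_u\|^2+\tfrac12\operatorname{Re}\bigl(e^{2ih\theta}X_u(0)\overline{X_u(1)}\bigr). \tag{9}$$
Since $|X_u(0)X_u(1)|\le\frac12\|X_u\|^2$, this is at most $\frac12\|X_u\|^2$. Summing over $a$ gives
$$\|(TX)_t\|^2\le\tfrac12\bigl(\|X_{\lfloor t/2\rfloor}\|^2+\|X_{\lceil t/2\rceil}\|^2\bigr), \tag{10}$$
which implies (7).

Now let $t=4u\pm1$ be odd. Then $H_2(t)=\{u,u\pm1\}$. Put $\mu=\max(\|X_u\|,\|X_{u\pm1}\|)$. By (10),
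$$2\|(T^2X)_t\|^2\le\|(TX)_{2u}\|^2+\|(TX)_{2u\pm1}\|^2.$$
The right side is a sum of four terms of the form (9). Consider the term indexed by $(2u,0)$ together with the one indexed by $(2u+1,0)$ or $(2u-1,1)$, according to the sign. Both are formed from $X_u$, and by the table their values $h,h'$ differ by $\frac12$. Thus $|e^{2ih\theta}+e^{2ih'\theta}|=2\cos\frac\theta2$, and by (9) these two terms total at most $\frac12(1+\cos\frac\theta2)\mu^2$.

The other two terms are at most $\frac12\mu^2$ each. Using $\cos\frac\theta2\le1-\theta^2/\pi^2$, we obtain
$$\|(T^2X)_t\|^2\le\tfrac14\bigl(3+\cos\tfrac\theta2\bigr)\mu^2\le e^{-\theta^2/40}\mu^2. \tag{11}$$

If $8\nmid t$, write $t=2^jt'$ with $t'$ odd and $j\le2$. To get (8), apply (7) $j$ times, then (11) at $t'$, and then (7) another $2-j$ times. ∎

### 2.5. The maximum principle

**Lemma 4.** *With $\lambda=1/960$, we have $\|F_t-G_t\|\ll|\theta|\,e^{-\lambda v_t\theta^2}$ for all $t\ge0$.*

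*Proof.* Let $E=F-G$ and $R=TG-G$. From $F=TF$ we get $E=TE+R$, and so
$$E=T^4E+R+TR+T^2R+T^3R.$$
By Lemma 1, $v_s\ge v_t-6$ whenever $s\in H_j(t)$ and $j\le4$. Lemmas 2 and 3 therefore give an absolute constant $K$ such that
$$\|E_t\|\le e^{-\theta^2/80}\max_{s\in H_4(t)}\|E_s\|+K|\theta|^3e^{-v_t\theta^2/2}\qquad\text{if }8\nmid t. \tag{12}$$

If $4\mid t$, then $h=0$ for both values of $a$. In that case both entries of $F_t$ equal the average of the entries of $F_{t/2}$, and $V_t(0)=V_t(1)=v_{t/2}=v_t$. Applying this to both $t$ and $t/2$ shows that
$$E_t=E_{t/2}\quad\text{and}\quad v_t=v_{t/2}\qquad\text{if }8\mid t. \tag{13}$$

Fix $L\ge0$, put
$$M=\max_{0\le s\le L}e^{\lambda v_s\theta^2}\|E_s\|,$$
and let $t$ be the least index attaining this maximum. If $t=0$, then $M=0$, because $F_0=G_0=(1,1)$. Otherwise $8\nmid t$, by (13) and minimality. Every $s\in H_4(t)$ satisfies $s\le L$, so $\|E_s\|\le Me^{-\lambda(v_t-6)\theta^2}$. Multiplying (12) by $e^{\lambda v_t\theta^2}$ now gives
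$$M\le e^{-\theta^2/80+6\lambda\theta^2}M+K|\theta|^3=e^{-\theta^2/160}M+K|\theta|^3.$$
Since $1-e^{-\theta^2/160}\ge\theta^2/320$, we conclude that $M\le320K|\theta|$. This bound does not depend on $L$. ∎

### 2.6. Fourier inversion

Let $t\ge1$. By (6), the first entry of $F_{2t}-G_{2t}$ is $\gamma_t(\theta)-e^{-v_t\theta^2/2}$. Since $v_{2t}\ge v_t$, Lemma 4 proves (3). Subtract from (4) the identity
$$\frac1{\sqrt{2\pi v_t}}\,e^{-k^2/(2v_t)}=\frac1{2\pi}\int_{\mathbb R}e^{-v_t\theta^2/2}e^{-ik\theta}\,d\theta.$$
For $|\theta|\le\pi$ use (3), and for $|\theta|>\pi$ use $e^{-v_t\theta^2/2}\le|\theta|e^{-\lambda v_t\theta^2}$. Then, by Lemma 1,
$$\left|c_t(k)-\frac{e^{-k^2/(2v_t)}}{\sqrt{2\pi v_t}}\right|\ll\int_{\mathbb R}|\theta|\,e^{-\lambda v_t\theta^2}\,d\theta=\frac1{\lambda v_t}\le\frac4{3\lambda N(t)}.$$
This proves the Theorem. ∎

## 3. The error term is optimal

**Proposition.** *There is $c>0$ such that, for every sufficiently large $N$, the left side of (2) is at least $c/N$ for some $k$ and some $t$ with $N(t)=N$.*

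We use the classical local Edgeworth expansion [2, Chapter VII, Theorem 13]. Let $Y_1,Y_2,\dots$ be independent, identically distributed integer random variables with maximal span $1$, mean $0$, variance $\sigma^2>0$ and $\mathbb E|Y_1|^3<\infty$. Put $p_N(k)=\mathbb P(Y_1+\dots+Y_N=k)$, and let $\varphi$ be the standard normal density. Then, uniformly in $k$,
$$\sigma\sqrt N\,p_N(k)=\varphi(x)\Bigl(1+\frac{\mathbb EY_1^3}{6\sigma^3\sqrt N}(x^3-3x)\Bigr)+o(N^{-1/2}),\qquad x=\frac k{\sigma\sqrt N}. \tag{14}$$

*Proof of the Proposition.* Take $t=\sum_{i=1}^N2^{iL}$ with $L\ge3$, so that $N(t)=N$. Consider the $N$ disjoint windows of digits of $n$ in positions $iL-1,\dots,(i+1)L-2$. Outside a set of $n$ of density $O(N2^{-L})$, every window ends in a word $b\,\mathtt0\,\mathtt1^j\,a$, where $a,b$ are digits and $j\ge0$. Adding $t$ replaces each such word by $b\,\mathtt1\,\mathtt0^j\,a$. This changes $r$ by $a+b$ if $j=0$, and by $(1-a)+b-j$ if $j\ge1$.

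Hence $c_t(k)\to p_N(k)$ as $L\to\infty$, where $Y_1$ is distributed as $A+B-J$. Here $A,B,J$ are independent, $A$ and $B$ are uniform on $\{0,1\}$, and $\mathbb P(J=j)=2^{-j-1}$ for $j\ge0$. This law has maximal span $1$, mean $0$, variance $\sigma^2=\frac52$ and third moment $-6$.

With $k=\lfloor\sigma\sqrt N\rfloor$, formula (14) gives
$$N\bigl(p_N(k)-p_N(-k)\bigr)\longrightarrow 4\varphi(1)/\sigma^4\qquad(N\to\infty).$$
Put $c=\varphi(1)/\sigma^4$. For large $N$, and $L$ large in terms of $N$, we obtain $c_t(k)-c_t(-k)\ge2c/N$. The Gaussian in (2) is even, so the error at $k$ or at $-k$ is at least $c/N$. ∎

## References

1. M. I. Gordin, *The central limit theorem for stationary processes*, Dokl. Akad. Nauk SSSR **188** (1969), 739–741.
2. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
3. B. Pittel, *Normal convergence problem? Two moments and a recurrence may be the clues*, Ann. Appl. Probab. **9** (1999), 1260–1302.
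4. B. Sobolewski, *On the behavior of binary block-counting functions under addition*, arXiv:2412.15851 (2024).
5. B. Sobolewski and L. Spiegelhofer, *Block occurrences in the binary expansion*, arXiv:2309.00142 (2023).
6. L. Spiegelhofer and M. Wallner, *The binary digits of $n+t$*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **24** (2023), 1–31.
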